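# Tree Containment by a Single Recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract**

The TREE CONTAINMENT problem asks whether a phylogenetic network contains a subdivision of a given tree on the same taxa. Weller solved it in $O(|N|\cdot\min\{|N|,2^k\})$ time on binary networks $N$ in which every tree vertex with a reticulation parent is stable, where $k$ is the length of a longest reticulation path. We give a short proof of this theorem, with running time $O(|N|)$ for all $k$. The algorithm evaluates one bottom-up recurrence and never modifies its input. Two direct inductions show that it is correct, and a halving argument bounds its running time.

## 1 Introduction

Hybridization and horizontal gene transfer can give a species more than one parent, so evolutionary histories are often modeled by networks. A single gene still tends to evolve along a tree, and a proposed network should account for that tree. Testing this is the TREE CONTAINMENT problem. It is NP-hard in general [9], which has led to the study of restricted classes of networks:

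- For tree-child networks, it is solvable in polynomial time [11], and indeed in linear time [8, 10].
- For nearly stable networks, a quadratic algorithm was given by Gambette et al. [4].
- For reticulation visible networks, cubic [3] and quadratic [6] algorithms were followed by the linear ones of Gunawan [5] and Weller [12].

Weller's main result [12, Theorem 2] covers all of these classes in the binary case. It assumes only that tree vertices with a reticulation parent are stable, and gives the time bound $O(|N|\cdot\min\{|N|,2^k\})$, where $k$ is the length of a longest reticulation path. We prove the bound $O(|N|)$ under the same assumption. (We compare with the text of February 2017. A later conference version also treats non-binary input; see [10].)

Several ingredients are borrowed. Gunawan, DasGupta and Zhang [6] cut the network into tree components, turn each into a multi-labeled tree, and look for the highest displayed ancestor of a leaf on which the component's root is stable. Our Lemma 1 adapts part of their decomposition theorem. Weller [12] records only the lowest occurrences of each subtree and combines them by lowest common ancestors. Pairing such occurrences with their nearest neighbors is familiar from ordered tree inclusion [2]. Gunawan, Yan and Zhang [7] study essentially the present class under the name *quasi-reticulation-visible*. They remark, without giving a proof, that their method for cluster containment can be modified to solve TREE CONTAINMENT in linear time.

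Our proof simplifies the earlier ones in two places. First, the algorithms of [5, 6, 12] repeatedly cut pieces out of the network and the tree. They must prove each reduction safe and keep their data up to date, and [5] does so in three separate cases. We leave both graphs untouched, so there are no reduction rules and no exchange arguments. Second, where [12] combines all pairs of occurrences, we use one partner per occurrence and show that there are only linearly many occurrences. The parameter $k$ then never arises. The only result we import is constant-time lowest common ancestors, which [5] and [12] use as well.

**Preliminaries.** A *network* $N$ is a directed acyclic graph without parallel arcs and with a unique source, its *root* $r(N)$. A *reticulation* has indegree at least two and outdegree one. All other vertices are *tree vertices*; they have indegree at most one and outdegree two or zero. The vertices of outdegree zero are the *leaves* and carry distinct taxa. This definition includes all binary networks. A *tree* is a network without reticulations. We write $|N|$ for the number of vertices, so there are at most $2|N|$ arcs.

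We write $u\le_N v$ if there is a path, possibly of length zero, from $v$ to $u$. Then $u$ is a *descendant* of $v$, and $v$ is an *ancestor* of $u$. The subtree of a tree $T$ rooted at $x$ is $T_x$. A vertex $v$ is *stable on* $u$ if it lies on every $r(N)$-$u$-path, and *stable* if it is stable on some leaf. A network is *reticulation visible* if all reticulations are stable. It is *nearly stable* if all parents of unstable vertices are stable. It *displays* $T$ if it has a subgraph that is a subdivision of $T$, with matching taxa.

TREE CONTAINMENT

**Input:** a network $N$ and a tree $T$ on the same taxa
**Task:** Decide whether $T$ is displayed by $N$.

Equality of the two sets of taxa is the usual convention, and is implicit in [12]. We identify leaves that carry the same taxon. Note that $|T|=O(|N|)$.

**Network Decomposition.** The *heads* of $N$ are the root, the leaves, and the tree vertices with a reticulation parent. The root and the leaves are always stable, so Weller's assumption says exactly that *all heads are stable*. Starting at a reticulation and following the unique outgoing arcs, we reach a unique first head.

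**Definition 1.** *Let $h$ be a head that is not a leaf. The inner vertices of the binary tree $M^h$ are $h$ and all vertices reached from $h$ without entering a reticulation or another head. They are joined as in $N$. For each arc $uw$ leaving this set, we attach to $u$ a new leaf, called a* copy *of $g$. Here $g=w$ if $w$ is a leaf, and $g$ is the first head below $w$ if $w$ is a reticulation. We say that $h$* feeds *$g$ if $M^h$ contains a copy of $g$.*

Thus $h$ feeds $g$ if and only if $g\neq h$ and some $h$-$g$-path has no head in its interior. Each non-leaf tree vertex is an inner vertex of exactly one $M^h$, so $\sum_h|M^h|=O(|N|)$. One bottom-up pass finds the first head below every reticulation, after which all trees $M^h$ can be built in $O(|N|)$ time.

**Auxiliary Data.** We use the word RAM, with taxa numbered consecutively. A rooted tree on $m$ vertices can be preprocessed in $O(m)$ time so that the lowest common ancestor $\mathrm{LCA}(u,w)$ of any two vertices is available in constant time [1]. This also gives constant-time ancestor tests. In addition, we need a witness for the stability of each head.

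**Lemma 1.** *If all heads are stable, then in $O(|N|)$ total time we can find, for each head $h$, a leaf $c(h)$ on which $h$ is stable.*

*Proof.* We claim that each non-leaf head $h$ is the only feeder of some head. Let $g$ be $\le_N$-maximal among the heads other than $h$ on which $h$ is stable. Such heads exist, since leaves are heads. As $g$ is not the root, it has a feeder. Let $h'$ be any feeder of $g$. Every $r(N)$-$h'$-path extends to $g$ without meeting a further head before $g$, so it contains $h$. Hence $h$ is stable on $h'$, and maximality of $g$ forces $h'=h$.

Conversely, if $h$ is the only feeder of a head $g$, then $h$ is the last head before $g$ on every $r(N)$-$g$-path. So $h$ is stable on every leaf on which $g$ is stable. One scan of all copies finds such a $g$ for each non-leaf head $h$. We set $c(\ell):=\ell$ for leaves and then, bottom-up, $c(h):=c(g)$. □

## 2 Multi-Labeled Tree Containment

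For $A,B\subseteq V(T)$, let
$$A\oplus B:=A\cup B\cup\{p\in V(T): \text{one child of $p$ is in $A$ and the other is in $B$}\}.$$
Let $M$ be a binary tree with $n$ leaves. Each leaf $u$ is given a set $D(u)\subseteq V(T)$ with at most one element, its *label*. Labels may repeat, and they may be inner vertices of $T$. For a vertex $u$ of $M$ with children $u_1,u_2$, let
$$D(u):=D(u_1)\oplus D(u_2).$$
Our aim is to compute $D(r(M))$ without writing down the other sets.

Say that $x$ is *born* at $u$ if $x$ lies in $D(u)$ but not in $D(w)$ for any child $w$ of $u$. The sets grow towards the root. Hence $x\in D(u)$ if and only if $x$ is born at a descendant of $u$, and the birthplaces of $x$ are pairwise incomparable.

**Lemma 2.** *There are at most $2n$ births.*

*Proof.* Let $b(x)$ be the number of birthplaces of $x$, and let $B:=\sum_x b(x)$. If $x$ is born at an inner vertex $u$, then $x$ has children $x_1,x_2$, and each of them has a birthplace in $M_u$. These subtrees $M_u$ are disjoint for distinct birthplaces $u$ of $x$. So $x$ is born at no more than $\min\{b(x_1),b(x_2)\}\le (b(x_1)+b(x_2))/2$ inner vertices. At most $n$ births occur at leaves. Summing over $x$ gives $B\le n+B/2$. □

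**Lemma 3.** *Given an empty list $L(x)$ for each $x\in V(T)$, we can output $D(r(M))$ in $O(|M|)$ time and leave all lists empty again.*

*Proof.* Preprocess $M$ for LCA queries. Give each vertex a *bag*, which initially holds its label if it has one and is empty otherwise. Visit the vertices $u$ of $M$ in postorder, and do the following for each item $x$ in the bag of $u$.

1. If $L(x)$ ends with a descendant of $u$, skip to the next item.
2. Append $u$ to $L(x)$.
3. If $x$ has a sibling $y$, scan $L(y)$ backwards until an entry $w$ is found that is not a descendant of $u$. If there is one, put the parent of $x$ into the bag of $\mathrm{LCA}(u,w)$.

In Step 3, the vertex $w$ precedes $u$ in postorder and is not below it. So $u$ and $w$ are incomparable, and their LCA is an inner vertex that has not been visited yet.

We show by induction along the postorder that $u$ is appended to $L(x)$ exactly when $x$ is born at $u$, and only once. This is clear for leaves. Let $u$ have children $u_1$ and $u_2$, visited in this order.

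*Everything in the bag of $u$ lies in $D(u)$.* An item $p$ was put there because its two children have incomparable birthplaces with LCA $u$. One of these is in $M_{u_1}$ and the other is in $M_{u_2}$, so $p\in D(u)$.

*Everything born at $u$ is in the bag of $u$.* If $p$ is born at $u$, it has children $y\in D(u_1)$ and $x\in D(u_2)$. Let $v$ be a birthplace of $x$ in $M_{u_2}$. When Step 3 was run for $x$ at $v$, the list $L(y)$ already had an entry in $M_{u_1}$. So the scan found some $w$, and $w$ lies in $M_{u_1}$ or $M_{u_2}$. In the second case, $p\in D(\mathrm{LCA}(v,w))\subseteq D(u_2)$, although $p$ is born at $u$. Hence $w$ lies in $M_{u_1}$, and $p$ was put into the bag of $\mathrm{LCA}(v,w)=u$.

The descendants of $u$ form an interval of the postorder ending at $u$. So Step 1 skips exactly the repeated items and those born strictly below $u$. This completes the induction.

By Lemma 2, Steps 2 and 3 are run at most $2n$ times, so the bags receive at most $3n$ items in total. An entry of $L(y)$ is passed over in Step 3 only at a birthplace of the sibling of $y$ that is an ancestor of this entry. There is at most one such birthplace, so all scans together take $O(n)$ time. Finally, $D(r(M))$ is the set of all $x$ with $L(x)$ nonempty. We record these $x$ as they appear, output them, and clear their lists. □

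Although we will only use Lemma 3, we note that it removes the dependence on label multiplicity from [12, Theorem 1].

**Theorem 1.** *Whether a binary tree $M$ with repeated taxa displays a tree $T$ can be decided in $O(|M|+|T|)$ time.*

*Proof.* Label each leaf of $M$ with the leaf of $T$ that has the same taxon, if there is one. For an inner vertex $u$, a subdivision of $T_x$ in $M_u$ either lies below one child of $u$, or is rooted at $u$ and has one branch below each child. By induction, $x\in D(u)$ if and only if $M_u$ displays $T_x$. Now apply Lemma 3. □

## 3 Tree Containment in Networks

Let all heads of $N$ be stable, and fix leaves $c(h)$ as in Lemma 1. In a network, the recurrence of Section 2 might combine two branches that run into each other. To prevent this, we let a head $h$ pass on only a subtree that contains $c(h)$. Two disjoint subtrees of $T$ then cannot use the same head.

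**Definition 2.** *Going bottom-up through $N$, let*
$$E^+(u):=\begin{cases}\{u\}&\text{if $u$ is a leaf,}\\ E(w)&\text{if $u$ is a reticulation with child $w$,}\\ E(u_1)\oplus E(u_2)&\text{if $u$ has children $u_1,u_2$.}\end{cases}$$
*If $u$ is not a head, let $E(u):=E^+(u)$. If $u$ is a head, let $E(u)$ consist of the highest ancestor of $c(u)$ in $T$ that lies in $E^+(u)$, and let it be empty if there is none.*

An *embedding of $x\in V(T)$ at $u$* is a subtree of $N$ that consists of a subdivision of $T_x$ and a path, possibly of length zero, from $u$ to the root of this subdivision. Since $N$ is acyclic, it displays $T$ if and only if there is an embedding of $r(T)$ at $r(N)$.

**Lemma 4.** *If $x\in E(u)$, then there is an embedding of $x$ at $u$ in which every head $h$ satisfies $c(h)\le_T x$.*

*Proof.* We use bottom-up induction on $u$. If $u$ is a head, then $c(u)\le_T x$ by Definition 2, so the condition needs no further checking for $u$ itself. If $u$ is a leaf, take $u$ alone. If $x\in E(w)$ for a child $w$ of $u$, add the arc $uw$ to the embedding at $w$.

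Otherwise, $u$ has children $u_1,u_2$, and $x$ has children $x_1\in E(u_1)$ and $x_2\in E(u_2)$. Let $S_i$ be the embedding of $x_i$ at $u_i$ given by induction, with the arc $uu_i$ added. Suppose that $S_1$ and $S_2$ share a vertex other than $u$. They enter a highest such vertex by different arcs, so it is a reticulation. Both must then continue to the first head $h$ below it. This gives $c(h)\le_T x_1$ and $c(h)\le_T x_2$, which is impossible for siblings. So $S_1$ and $S_2$ meet only in $u$, and their union is the required embedding. □

**Lemma 5.** *Let $S$ be an embedding of $r(T)$ at $r(N)$. For $u\in V(S)$, let $t(u)$ be the vertex of $T$ that has the same leaves below it as $u$ has in $S$. Then $E(u)$ contains an ancestor of $t(u)$.*

*Proof.* We use bottom-up induction in $S$, and first find an ancestor of $t(u)$ in $E^+(u)$. This is trivial for leaves. If $u$ has just one child $w$ in $S$, then $t(u)=t(w)$ and $E(w)\subseteq E^+(u)$. If $u$ has two children $u_1,u_2$ in $S$, then $t(u_1)$ and $t(u_2)$ are the children of $t(u)$. Either some $E(u_i)\subseteq E^+(u)$ contains a proper ancestor of $t(u_i)$, which is an ancestor of $t(u)$, or $t(u_i)\in E(u_i)$ for both $i$, which gives $t(u)\in E^+(u)$.

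If $u$ is not a head, we are done. If it is, then the $r(N)$-$c(u)$-path in $S$ contains $u$ by stability, so $c(u)\le_T t(u)$. The vertex just found is therefore an ancestor of $c(u)$, and the vertex kept in $E(u)$ is at least as high. □

**Theorem 2.** *Let $N$ be a network in which all tree vertices with a reticulation parent are stable, and let $T$ be a tree on the same taxa. Then TREE CONTAINMENT for $(N,T)$ can be solved in $O(|N|)$ time. In particular, it can be solved in $O(|N|\cdot\min\{|N|,2^k\})$ time, where $k$ is the length of a longest reticulation path.*

*Proof.* By Lemmas 4 and 5, $N$ displays $T$ if and only if $r(T)\in E(r(N))$. It therefore suffices to compute $E(h)$ for all heads $h$. In $O(|N|)$ time, build the trees $M^h$, find the leaves $c(h)$, preprocess $T$ for ancestor tests, and allocate the lists of Lemma 3. For leaves, $E(\ell)=\{\ell\}$.

Treat the other heads $h$ bottom-up. Give each copy of a head $g$ in $M^h$ the set $E(g)$, which has at most one element. Reticulations pass their sets on unchanged, and $h$ is the only head among the inner vertices of $M^h$. So the recurrence of Section 2 on $M^h$ yields $D(h)=E^+(h)$. Lemma 3 lists this set in $O(|M^h|)$ time, and one scan of the list picks out the highest ancestor of $c(h)$. The total time is $O(|N|+\sum_h|M^h|)=O(|N|)$. □

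A reticulation has only one child, so if it is stable on a leaf, then so is that child. Hence, in a reticulation visible or nearly stable network, every tree vertex with a reticulation parent is stable.

**Corollary 1.** *TREE CONTAINMENT is solvable in $O(|N|)$ time on reticulation visible networks and on nearly stable networks.*

## 4 Conclusion

Stability ties each head to a leaf. This tie keeps the embeddings of disjoint subtrees apart (Lemma 4), and it makes the highest candidate at each head the best one (Lemma 5). The running time is linear because, apart from births at leaves, a vertex of $T$ is born at most as often as either of its children (Lemma 2). Neither the length of reticulation paths nor the indegree of reticulations plays any role. We do use that outdegrees are at most two, and it would be interesting to find an equally short argument for multifurcating input.
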